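# An Exact Decomposition of the Fidelity in Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fidelity amplitude of a perturbed chaotic system has a diagonal part, in which each eigenstate is paired with its adiabatic continuation, and off-diagonal parts. The uniform approximation of Cerruti and Tomsovic models them by a Gaussian and an exponential, with a weight $f$ taken from a fitted interpolation. Their sum has since been found by supersymmetry, but the separate parts and $f$ itself have remained unknown. We derive all of them exactly, for every time and every value of the transition parameter, in the large-dimension limit of the orthogonal and unitary ensembles. The main step is a Fredholm determinant for the parametric level counting statistics of the orthogonal ensemble, a problem previously solved only in the unitary case. The same determinant gives the orthogonal single-level velocity autocorrelation function. As an application, we obtain corrected weak perturbation expansions of $f$.

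## 1. Introduction

This article concerns the response of individual eigenstates of a chaotic system to a perturbation, and its role in the decay of the fidelity. Random matrix theory (RMT) handles two kinds of parametric question with unequal success. Questions about levels at prescribed *energies* reduce to averages of a few Green functions. Questions about levels with prescribed *labels* involve correlations of all orders, because a level can be identified only by counting the others.

The fidelity is the squared overlap of two copies of a state evolved with slightly different dynamics [1,2]. Its decay is Gaussian for very weak perturbations and exponential for stronger ones. Cerruti and Tomsovic [3] joined these regimes with a uniform approximation for the averaged amplitude,

$$
A\approx f\,e^{-\Lambda\tau^2/\beta}+(1-f)\,e^{-\pi\Lambda\tau/(1-f)} . \tag{1}
$$

Here $\beta=1$ or $2$ according to whether time reversal invariance holds, and $\tau/2\pi$ is the time in units of the Heisenberg time. The transition parameter $\Lambda$ is the variance of an off-diagonal element of the perturbation, in units of the squared mean spacing. The first term models the diagonal part of the amplitude. Its weight $f(\Lambda)$ is the mean squared overlap of an eigenstate with its adiabatic continuation. In [3], $f$ was interpolated using Monte Carlo fits, and its full analytic form was left as an open problem. Earlier studies of $f$ were likewise numerical or confined to limiting cases [4,5].

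Much is now known about the total amplitude. After the linear response theory of [6], Stöckmann and Schäfer obtained it exactly by supersymmetry [7]; see [4] for the energy-resolved overlap. Kohler *et al* related it to the parametric form factor [8], and rigorous decay laws have been found for deformed Wigner matrices [9]. These results sum over the level labels, so they determine neither $f$ nor the diagonal term.

The closest work on labelled levels is that of Smolyarenko and Simons [10]. For the unitary ensemble, they obtained the distribution of individual level shifts and the velocity autocorrelation function of Simons and Altshuler [11]. For the orthogonal ensemble, which describes time-reversal-invariant systems, we know only of approximations and limiting behavior [11–13]. Rigorous work on a tagged level has concerned large $\Lambda$ in the unitary case [14].

Here we solve the orthogonal problem, and we obtain every term of the amplitude in both symmetry classes. Section 2 reduces the eigenstate overlaps to a counting statistic. Section 3 evaluates that statistic and arrives at the main result, equations (27) and (28). Section 4 applies it to weak perturbations. We work with the circular ensembles, which suit quantized maps, and show in the appendix that the Gaussian ensembles have the same limit.

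## 2. The Fidelity

Let $U(0)$ belong to the circular orthogonal ensemble (COE, $\beta=1$) or the circular unitary ensemble (CUE, $\beta=2$) of even dimension $N$. We perturb it by Dyson's Brownian motion [15], with $\Lambda$ as the fictitious time. For Hermitian $H$, let $\nabla_H$ be the derivative at $s=0$ along $Ue^{isH}$ if $\beta=2$, and along $e^{isH^T/2}Ue^{isH/2}$ if $\beta=1$. The generator of the motion is

$$
\mathcal L=\frac1\beta\Big(\frac{2\pi}{N}\Big)^2\sum_H\nabla_H^2 , \tag{2}
$$

where the sum runs over a basis orthonormal for $\mathrm{Tr}\,HH'$. Each $\nabla_H$ is antisymmetric with respect to the invariant measure, and commutes with the Casimir operator $\mathcal L$.

Write the eigenvalues as $e^{2\pi ix_n/N}$, with $x_n$ increasing and $x_{n+N}=x_n+N$. Followed continuously, the levels never cross and obey

$$
dx_n=\sqrt{2/\beta}\,dB_n+\frac\pi N\sum_{m\ne n}\cot\frac{\pi(x_n-x_m)}{N}\,d\Lambda , \tag{3}
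$$

where $1\le n,m\le N$ and the $B_n$ are independent Brownian motions. Thus $\Lambda$ is normalized as in (1). A labelling is specified by $X=x_1+\dots+x_N$. At $\Lambda=0$ we pick at random one of the $N$ labellings with $0\le X<N^2$. The ensemble averages below, denoted by $\mathbb E$, are then independent of $n$.

With $\tau=2\pi t/N$, the amplitude after $t$ iterations, averaged over initial states, is

$$
\mathbb E\,\frac1N\mathrm{Tr}\,U(0)^{-t}U(\Lambda)^t=\sum_{r \bmod N}A_r(\tau;\Lambda),\qquad
A_r=\mathbb E\Big[|\langle n;0|n+r;\Lambda\rangle|^2e^{i\tau y_r}\Big], \tag{4}
$$

where $y_r=x_{n+r}(\Lambda)-x_n(0)$. The diagonal term is $A_0$, and $f=A_0(0;\Lambda)$. We use this definition of $A_r$ for all $\tau$.

### Overlaps and level shifts

The function $F_r=e^{i\tau x_{n+r}}$ is Lipschitz in $(U,X)$, and is multiplied by $e^{i\tau N}$ when $X\to X+N^2$. For real $\tau$, the generator $\mathcal L$ is self-adjoint and nonpositive on functions with this periodicity. Moreover, $\mathbb E\,e^{i\tau y_r}=(F_0,e^{\Lambda\mathcal L}F_r)$.

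First order perturbation theory gives $\nabla_Hx_n=(N/2\pi)\langle n|H|n\rangle$, where for $\beta=1$ we use that the eigenvectors are real. Differentiate in $\Lambda$, integrate by parts, and commute $\nabla_H$ with $e^{\Lambda\mathcal L}$. Since $\sum_H\langle\phi|H|\phi\rangle\langle\psi|H|\psi\rangle=|\langle\phi|\psi\rangle|^2$, the result is

$$
\frac{\partial}{\partial\Lambda}\mathbb E\,e^{i\tau y_r}=-\frac{\tau^2}{\beta}A_r(\tau;\Lambda). \tag{5}
$$

This is a label-resolved form of the relation in [8]. The same semigroup argument underlies Chatterjee's connection between eigenvalue fluctuations and eigenvector sensitivity [16].

Two consequences will be needed. First,

$$
A_r=\sum_H(g_{H,0},e^{\Lambda\mathcal L}g_{H,r}),\qquad g_{H,r}=\langle n+r|H|n+r\rangle F_r,\qquad \sum_H\|g_{H,r}\|^2=1 .
$$

Hence, for real $\tau$, $A_r$ is analytic and bounded by one in $\mathrm{Re}\,\Lambda>0$, and $A_0$ is the Laplace transform of a probability measure.

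Second, both sides of (5) are entire in $\tau$, because $y_r$ differs by a bounded amount from the Gaussian variable $[X(\Lambda)-X(0)]/N$. Taking $\tau$ imaginary and bounding the overlap by one gives

$$
\mathbb E\,e^{sy_0}\le e^{s^2\Lambda/\beta}\qquad(s\text{ real}). \tag{6}
$$

### Level shifts and counting

Level shifts can be recovered from a counting statistic, as was done in [10]. Let $\mathcal N_\Lambda(x)=\max\{n:x_n(\Lambda)\le x\}$, and define

$$
Q(x)=\mathcal N_\Lambda(x)-\mathcal N_0(0),\qquad G(a,x;\Lambda)=\mathbb E\,e^{2\pi iaQ(x)} .
$$

The positive part of $\mathcal N_\Lambda(s+x)-\mathcal N_0(s)-r$ counts the labels $n$ for which $x_{n+r}(\Lambda)-x\le s<x_n(0)$. Integrate over one period in $s$ and use rotation invariance. Treating the negative part in the same way, we find

$$
\mathbb E\,(Q(x)-r)_\pm=\mathbb E\,(x-y_r)_\pm . \tag{7}
$$

For an integer $j$, Fejér's integral reads $|j|=\int_0^{1/2}(1-\cos2\pi aj)\,da/\sin^2\pi a$. Therefore

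$$
Z_r(x):=\mathbb E|x-y_r|-|x-r|=\int_0^{1/2}\frac{1-\mathrm{Re}\,(e^{-2\pi iar}G)}{\sin^2\pi a}\,da-|x-r| . \tag{8}
$$

Since $\mathbb E\,y_r=r$, the function $Z_r$ decays at infinity. Also, $\frac12Z_r''$ is the distribution of $y_r$ minus $\delta(x-r)$. A Fourier transform and (5) now give

$$
A_r(\tau;\Lambda)=\frac\beta2\frac{\partial}{\partial\Lambda}\int_{-\infty}^\infty e^{i\tau x}Z_r(x)\,dx . \tag{9}
$$

The sum of $Z_r$ over all $r$ is the variance of $Q$, up to a term independent of $\Lambda$. The total amplitude thus requires only the order $a^2$ of $G$, whereas a single term requires all orders.

## 3. An Exact Uniform Expression

We use three results on Jack polynomials $P_\lambda$ with parameter $\theta=\beta/2$ [17,18]. They are indexed by integers $\lambda_1\ge\dots\ge\lambda_N$ of either sign, and form an orthogonal basis of symmetric functions for the circular ensemble. Put $\ell_i=\lambda_i+\theta(N-i)$.

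First, $P_\lambda(e^{2\pi ix_1/N},\dots,e^{2\pi ix_N/N})$ is an eigenfunction of $\mathcal L$ with eigenvalue $-\beta^{-1}(2\pi/N)^2\sum_i\lambda_i[\lambda_i+\theta(N+1-2i)]$.

Second, the evaluation and norm formulas give

$$
\frac{P_\lambda(1,\dots,1)^2}{\mathbb E|P_\lambda|^2}\propto\prod_{i<j}(\ell_i-\ell_j)\frac{\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j+1-\theta)} . \tag{10}
$$

Third, for eigenangles $\vartheta_j\in(-\pi,\pi]$, Kadell's integral states that

$$
\mathbb E\Big[e^{ia\sum\vartheta_j}\,\overline{P_\lambda(e^{i\vartheta})}\Big]=P_\lambda(1,\dots,1)\prod_{i=1}^N\frac{\Gamma(1+\theta(i-1))^2}{\Gamma(1-a+\ell_i)\,\Gamma(1+a+\theta(N-1)-\ell_i)} . \tag{11}
$$

Fix $0<a<\frac12$, $\Lambda>0$ and $x$. Set $\alpha=2a/\beta$, and associate with every integer $m$ the variables

$$
u=m-\alpha,\qquad v=N-1-u,\qquad k=\frac{2u+1-N}{N} .
$$

The index $\lambda$ is described by the integers $m_i=2\ell_i/\beta$. We also write $q_j=(2j+1-N)/N$ for $j=0,\dots,N-1$.

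Take $\vartheta_j=2\pi(x_j-x)/N-\pi$, reduced to $(-\pi,\pi]$. The levels in $(x,x+N]$ have sum $X+N\mathcal N(x)$, so

$$
e^{2\pi ia\mathcal N(x)}=e^{i\pi a(N+2x)}\,e^{-2\pi iaX/N}\,e^{ia\sum\vartheta_j} .
$$

Expand the last factor in Jack polynomials using (11). The product $e^{-2\pi iaX/N}P_\lambda$ is again an eigenfunction, with every $\lambda_i$ replaced by $\lambda_i-a$, because only the center of mass motion changes. Its eigenvalue is $-\frac14\beta\pi^2(\sum k_i^2-\sum q_j^2)$. The $x$ dependence follows from the homogeneity of $P_\lambda$. Orthogonality then yields

$$
G=\sum_\lambda M(\lambda)\frac{\prod_iw(k_i)}{\prod_jw(q_j)},\qquad
w(k)=\exp\Big[-\frac\beta4\big(\pi^2\Lambda k^2+2\pi ixk\big)\Big], \tag{12}
$$

$$
M(\lambda)\propto\prod_{i<j}(m_i-m_j)^\beta\prod_i\frac1{\Gamma(1+\beta u_i/2)^2\,\Gamma(1+\beta v_i/2)^2} . \tag{13}
$$

Parseval's identity gives $\sum M=1$. The weights $M$ belong to the family of measures studied by Olshanski [19]. Jack expansions of this kind were used for density correlations in [20].

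### The unitary ensemble

We treat this known case first, because its kernel also enters the orthogonal one. The functions

$$
\varphi_j(u)=\frac{\sin\pi(u-j)}{\pi(u-j)}
$$

are orthonormal for the bilinear product $(g,g')=\sum_mg(u)g'(u)$. For $0\le j<N$, the products $\varphi_j(u)\Gamma(u+1)\Gamma(v+1)$ form a basis of the polynomials of degree less than $N$. Thus $M\propto\det[\varphi_j(u_i)]^2$ for $\beta=2$.

Write $\varphi_j\,w(k)/w(q_j)=\varphi_j+\chi_j$, where

$$
\chi_j(u)=(-1)^j\frac2N\frac{\sin\pi u}{\pi}\,d_{q_j}(k),\qquad d_q(k)=\frac{w(k)/w(q)-1}{k-q} . \tag{14}
$$

The Cauchy–Binet formula gives $G=\det[\delta_{jl}+(\varphi_j,\chi_l)]$.

The function $d_q(k)$ is smooth. It and its derivatives are $O(1/(1+|k|))$, uniformly for $|q|\le2$. In $(\varphi_j,\chi_l)$, subtract $d_{q_l}(q_j)$ from $d_{q_l}(k)$ for $|k-q_j|<1$. This leaves a Riemann sum, and the subtracted piece is evaluated with $\sum_m(u-j)^{-1}=-\pi\cot\pi\alpha$. Uniformly in $j$ and $l$,

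$$
(\varphi_j,\chi_l)=(-1)^{j+l}\frac2N\,[S(q_j,q_l)+o(1)],
$$

$$
S(q,q')=\frac{\sin^2\pi\alpha}{\pi^2}\,\mathrm{PV}\!\int_{-\infty}^\infty\frac{d_{q'}(k)}{k-q}\,dk-\frac{\sin2\pi\alpha}{2\pi}\,d_{q'}(q). \tag{15}
$$

By Hadamard's inequality, the expansion in principal minors converges to the Fredholm determinant $\det(1+S)$ on $(-1,1)$. This is another representation of the statistics found in [10]. The summation is of the type used for impenetrable anyons [21].

### The orthogonal ensemble

Now $\alpha=2a$, and the integers $m_1>\dots>m_N$ are alternately odd and even. The duplication formula turns (13) into

$$
M\propto\det[\rho(u_i)\varphi_j(u_i)],\qquad \rho(u)=\sigma(u)\sigma(v),\qquad\sigma(u)=\frac{\Gamma(\frac{u+1}2)}{\Gamma(1+\frac u2)} .
$$

We shall use

$$
\sigma(u)\sigma(u+1)=\frac2{u+1},\qquad \sigma(u)=-\tan\frac{\pi u}2\,\sigma(-1-u),\qquad\sigma(u)\sim\sqrt{2/u}\quad(u\to+\infty). \tag{16}
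$$

Let $\varepsilon(m,m')=-\varepsilon(m',m)=1$ if $m$ is odd, $m'$ is even and $m>m'$, and let $\varepsilon$ vanish on all other pairs. Then $\mathrm{Pf}\,[\varepsilon(m_i,m_j)]$ enforces the parity constraint. Indeed, two neighbors of equal parity give equal rows, and an even $m_1$ gives a zero row. In the remaining case, expansion along the second row and induction give the value one.

De Bruijn's formula [22] is

$$
\sum_{m_1>\dots>m_N}\mathrm{Pf}\,[\varepsilon(m_i,m_j)]\det[g_j(m_i)]=\mathrm{Pf}\Big[\sum_{m,m'}\varepsilon(m,m')g_j(m)g_l(m')\Big].
$$

Applied to (12), it gives

$$
G=\frac{\mathrm{Pf}\,[B(\varphi_j+\chi_j,\varphi_l+\chi_l)]}{\mathrm{Pf}\,\Omega},\qquad
B(g,g')=\sum_{m,m'}\varepsilon(m,m')\,\rho(u)g(u)\,\rho(u')g'(u'), \tag{17}
$$

where $\Omega_{jl}=B(\varphi_j,\varphi_l)$. All sums converge absolutely, since $\rho\varphi_j=O(u^{-2})$.

To invert $\Omega$ we use a difference operator, as is done for classical skew-orthogonal polynomials and related discrete Pfaffian processes [23]. Define

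$$
\mathcal Dg(u)=(u+1)v\,g(u+1)-u(v+1)\,g(u-1).
$$

Partial fractions show that

$$
\mathcal D\varphi_j=h_j\varphi_{j-1}-h_{j+1}\varphi_{j+1}=:\sum_lT_{jl}\varphi_l,\qquad h_j=j(N-j). \tag{18}
$$

Since $h_0=h_N=0$, only $0\le l<N$ occurs. The matrix $T$ is invertible, with determinant $(h_1h_3\cdots h_{N-1})^2$.

The first identity in (16) implies

$$
\rho\,\mathcal D\varphi_j=4[\psi_j(u+1)-\psi_j(u-1)],\qquad\psi_j=\varphi_j/\rho .
$$

The other two identities give the limits of $(-1)^j\pi\psi_j$:

| | $m\to-\infty$ | $m\to+\infty$ |
|---|---|---|
| $m$ even | $\cos^2\pi a$ | $-\sin^2\pi a$ |
| $m$ odd | $\sin^2\pi a$ | $-\cos^2\pi a$ |

One of the sums in $B(\mathcal D\varphi_j,g)$ therefore telescopes, leaving

$$
-\frac14B(\mathcal D\varphi_j,g)=(\varphi_j,g)+(-1)^j\frac{\sin^2\pi a}{\pi}\sum_m(-1)^m\rho(u)g(u). \tag{19}
$$

For $g=\mathcal D\varphi_l$ the last sum vanishes, because $\psi_l$ has the same total increment along both parities. As $T$ is invertible, that sum also vanishes for $g=\varphi_l$. Hence $T\Omega=-4$, so $\Omega$ does not depend on $a$. Explicitly,

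$$
\Omega_{jl}=\rho(j)\rho(l)\,\varepsilon(j,l), \tag{20}
$$

as is verified by multiplying by $T$ and using $h_j=4/[\rho(j-1)\rho(j)]$.

Let $\mathsf R_{jl}$ be the right side of (19) for $g=\chi_l$. In matrix notation, $B(\varphi,\chi)=\Omega\mathsf R$ and $B(\chi,\varphi)=\mathsf R^T\Omega$. Squaring (17), we obtain

$$
G^2=\det\Big[1+\mathsf R-\tfrac14T\mathsf R^T\Omega-\tfrac14T\,B(\chi,\chi)\Big]. \tag{21}
$$

### The limit of large dimension

By (16), $N\rho(u)\sin(\pi u)/4\pi$ converges for $k\ne\pm1$. Its limits along even and odd $m$ are

$$
\big(\omega_e(k),\omega_o(k)\big)=\frac1{\pi\sqrt{|1-k^2|}}\times
\begin{cases}
(-2\sin^2\pi a,\ -2\cos^2\pi a),&k<-1,\\
(-\sin2\pi a,\ \sin2\pi a),&|k|<1,\\
(-2\cos^2\pi a,\ -2\sin^2\pi a),&k>1.
\end{cases} \tag{22}
$$

At finite $N$ it is bounded by $C[(\,||k|-1|+1/N)(1+|k|)]^{-1/2}$. Points of one parity are spaced by $4/N$ in $k$. Dominated convergence therefore replaces the sums containing $\rho\chi_l$ by integrals. The two limiting expressions are

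$$
R(q,q')=S(q,q')+\frac{\sin^2\pi a}{\pi}\int_{-\infty}^\infty[\omega_e(k)-\omega_o(k)]\,d_{q'}(k)\,dk, \tag{23}
$$

$$
\mathcal B(g,g')=\iint_{k>k'}\omega_o(k)\,\omega_e(k')\,[g(k)g'(k')-g(k')g'(k)]\,dk\,dk' . \tag{24}
$$

Next, $h_j$ and $h_{j+1}$ equal $\frac14N^2[1-(q_j\mp1/N)^2]$. Taylor's theorem shows that applying $T$ to $\chi$ replaces $d_q$ in (14) by $N\mathcal T_qd_q$, where

$$
\mathcal T_q=(1-q^2)\partial_q-q=\sqrt{1-q^2}\;\partial_q\,\sqrt{1-q^2} . \tag{25}
$$

The error is $o(N)/(1+|k|)$, uniformly in $j$.

Remove the factor $(-1)^{j+l}2/N$ from the $(j,l)$ entries of the three nontrivial matrices in (21), and let $q_j\to q$, $q_l\to q'$. The first tends to $R(q,q')$ and the third to $-\frac12\mathcal T_q\mathcal B(d_q,d_{q'})$. For the second, use (20) and $\rho(l)\sim4/(N\sqrt{1-q_l^2})$. Along each parity of $l$ it tends to

$$
\frac12\int_{-1}^1\frac{\mathrm{sgn}(k-q')+(-1)^l}{\sqrt{(1-k^2)(1-q'^2)}}\;\mathcal T_qR(k,q)\,dk .
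$$

All three are bounded by $C(1-q_l^2)^{-1/2}$, which is integrable. Hadamard's inequality again lets us take the limit in the expansion in principal minors. Each minor is linear in each column, so the term $(-1)^l$ cancels between the two parities. Consequently $G^2\to\det(1+K)$, with

$$
K(q,q')=R(q,q')+\frac12\mathcal T_q\left[\int_{-1}^1\frac{\mathrm{sgn}(k-q')\,R(k,q)}{\sqrt{(1-k^2)(1-q'^2)}}\,dk-\mathcal B(d_q,d_{q'})\right]. \tag{26}
$$

It remains to fix the square root and to pass to the limit in (8) and (9). Let $\nu_L$ be the number of levels in an interval of length $L$. For the CUE, $\nu_L$ is a sum of independent Bernoulli variables with total mean $L$, as for any determinantal process with a Hermitian kernel. The CUE is also obtained by keeping alternate levels of two superposed independent COE spectra [24]. In both ensembles, therefore,

$$
\mathbb E\,e^{b\nu_L}\le\exp(b+Le^{2b})\quad(b>0),\qquad \mathbb P(\nu_L=0)\le e^{-L/2}.
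$$

Split $y_r$ into the shift of one level and a sum of $r$ spacings. For large $r$, equation (7) gives

$$
\mathbb P(Q>r)\le\mathbb E\,(-y_0-s)_++\mathbb E\,(\nu_{x+s}-r)_+,\qquad s=r^{2/3}.
$$

By (6) and the bound on $\nu_L$, this decays faster than any exponential, uniformly in $N$. The lower tail follows by reflection.

The functions $G$ are thus entire in $a$ and locally bounded uniformly in $N$. Every subsequential limit is entire, equals one at $a=0$, and has the square found above for $0<a<\frac12$. This determines the limit uniquely.

The same tail estimate bounds the integrand in (8). By (7) at $\Lambda=0$, the bound on $\mathbb P(\nu_L=0)$ gives the spacings uniform exponential tails. Together with (6), this gives a uniform exponential bound on $Z_r(x)$. Both integrals therefore converge to their limiting forms. Finally, $A_r$ is bounded and analytic in $\Lambda$, so Vitali's theorem justifies the derivative in (9).

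We have arrived at the main result. For every $\Lambda>0$, real $\tau$ and integer $r$, the limit $N\to\infty$ of $A_r$ exists and equals

$$
\boxed{\,A_r(\tau;\Lambda)=\frac\beta2\frac{\partial}{\partial\Lambda}\int_{-\infty}^\infty dx\,e^{i\tau x}\left[\int_0^{1/2}\frac{1-\mathrm{Re}\,(e^{-2\pi iar}G)}{\sin^2\pi a}\,da-|x-r|\right]} \tag{27}
$$

where

$$
\boxed{\,G=\sqrt{\det(1+K)}\quad(\beta=1),\qquad G=\det(1+S)\quad(\beta=2).} \tag{28}
$$

The determinants are the Fredholm series on $(-1,1)$ of the kernels (26) and (15), with $\alpha=2a/\beta$. The root is the one that is analytic in $a$ and equals one at $a=0$.

The case $r=0$ replaces the first term of (1), and the cases $r\neq0$ resolve the second. Setting $r=\tau=0$ gives $f(\Lambda)$. The Laplace representation of section 2 shows further that $A_0$, and in particular $f$, is completely monotone in $\Lambda$.

The velocity autocorrelation function follows as well. Consider $H_0\cos\lambda+H_1\sin\lambda$ with independent Gaussian matrices, and rescale $\lambda$ to a parameter $\bar x$ for which the unfolded velocities have unit variance. Two members of this family are distributed as the process in the appendix, with $\cos\lambda=e^{-\pi^2\Lambda/2N}$, so that $\Lambda\to\beta\bar x^2/2$. The autocorrelation is $\frac12\partial_{\bar x}^2\,\mathbb E\,y_0^2$, and (5) gives $\partial_\Lambda\mathbb E\,y_0^2=2f/\beta$. Thus

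$$
c(\bar x)=f(\Lambda)+2\Lambda f'(\Lambda),\qquad\Lambda=\beta\bar x^2/2 . \tag{29}
$$

## 4. Fidelity for weak perturbations

To show how (27) is used, we expand $V(\Lambda)=\int Z_0\,dx$, for which $f=\beta V'/2$. Write

$$
w(k)=\langle e^{-iYk}\rangle,\qquad Y=\tfrac12\beta\pi(x+\zeta),
$$

where the brackets average over a centered Gaussian $\zeta$ of variance $2\Lambda/\beta$. Primes on $Y$ and $\zeta$ will denote independent copies. Equations (14) and (15) become

$$
d_q(k)=\frac{-i}{w(q)}\Big\langle\int_0^Ye^{-isk-i(Y-s)q}\,ds\Big\rangle, \tag{30}
$$

$$
S(q,q')=\frac1{2\pi w(q')}\Big\langle\mathrm{sgn}Y\,\big(e^{2\pi i\alpha\,\mathrm{sgn}Y}-1\big)\int_0^Ye^{-isq-i(Y-s)q'}\,ds\Big\rangle . \tag{31}
$$

For $R$ we also need $\int(\omega_e-\omega_o)e^{-isk}dk=2i\,\mathrm{sgn}(s)\,e^{2\pi ia\,\mathrm{sgn}\,s}J_0(s)$, with $J_0$ the Bessel function.

By (6), only $|x|<\delta=\Lambda^{1/2-\eta}$ matters. Here $\eta>0$ is arbitrarily small, and we suppress logarithms in remainders. In this range $S$ and $R$ are $\delta$ times bounded analytic functions of $(\delta q,\delta q')$.

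The estimates below hold uniformly for bounded complex $a$, and $\mathrm{Re}\,G$ is the part of $G$ even in $a$. Cauchy's estimate therefore allows the remainders to be divided by $\sin^2\pi a$. Complete monotonicity gives $|f^{(n)}|\le n!\,\Lambda^{-n}$. Interpolating between derivatives then allows an expansion of $V$ to be differentiated, at the cost of an arbitrarily small power of $\Lambda$.

In both ensembles, $\mathrm{Tr}\,S$ contributes $(\beta\pi)^{-1}\int_{-1}^1\langle|Y|e^{-iYq}\rangle\,dq/w(q)$ to $Z_0+|x|$. The factor $e^{-iYq}/w(q)$ shifts the mean of $\zeta$ to $-i\pi\Lambda q$. Using the symmetric integral $\int(|x+\zeta|-|x|)\,dx=\zeta^2$, we find the contribution

$$
V_1=\frac{2\Lambda}\beta-\frac{\pi^2\Lambda^2}3 . \tag{32}
$$

### Broken time reversal invariance

The $n$th Fredholm term is $O(\delta^{n^2})$, so two terms determine $V$ up to $O(\delta^{10})$. In the second term, the $a$ integral gives zero if $Y$ and $Y'$ have equal signs, and $-2$ otherwise. Put $D=|\zeta-\zeta'|$ and $\kappa=\pi(q-q')/2$. Integrating over $x$ and averaging over $\zeta+\zeta'$ leaves

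$$
V_2=\frac14\iint_{-1}^{1}dq\,dq'\,e^{\Lambda\kappa^2}\Big\langle\frac{\sin\kappa D-\kappa D\cos\kappa D}{2\kappa^3}-\frac{D^3}6\cos\kappa D\Big\rangle .
$$

The integrand is

$$
\pi^{-1/2}\Big(\tfrac{64}{15}\kappa^2\Lambda^{5/2}-\tfrac{64}{105}\kappa^4\Lambda^{7/2}-\tfrac{32}{945}\kappa^6\Lambda^{9/2}+\cdots\Big),
$$

and the means of $\kappa^2,\kappa^4,\kappa^6$ are $\pi^2/6,\ \pi^4/15,\ \pi^6/28$. Hence

$$
f=1-\frac{2\pi^2}3\Lambda+\frac{16\pi^{3/2}}9\Lambda^{3/2}-\frac{32\pi^{7/2}}{225}\Lambda^{5/2}-\frac{4\pi^{11/2}}{735}\Lambda^{7/2}+O(\Lambda^{4-\eta}). \tag{33}
$$

If $e^{i\tau x}$ is retained, the first trace gives $\mathbb E\,e^{i\tau y_0}\approx e^{-\Lambda\tau^2/2}\sinh(\pi\Lambda\tau)/(\pi\Lambda\tau)$. At bounded $\Lambda\tau^2$, equation (5) then yields

$$
A_0=f\exp\Big[-\Big(1-\frac{\pi^2\Lambda}3\Big)\frac{\Lambda\tau^2}2\Big]+O(\Lambda^{3/2-\eta}).
$$

The width of the Gaussian in (1) thus changes at the same order as its weight.

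### Time reversal invariance

Write $R=r_0+r_1q+r_2q'+O(\delta^3)$, with $r_0=O(\delta)$ and $r_1,r_2=O(\delta^2)$. The $\mathcal B$ term in (26) is $O(\delta^3)$ by antisymmetry. The part of $K$ containing $r_0$ is

$$
r_0\Big[1+\frac{q\arcsin q'}{\sqrt{1-q'^2}}\Big],
$$

which is $2r_0$ times a projector of rank two. The parts containing $r_1$ and $r_2$ are odd under $(q,q')\to(-q,-q')$, so they enter the determinant only quadratically. It follows that $G=1+\frac12\mathrm{Tr}K+O(\delta^4)$.

By the second form in (25), the term of (26) containing the sign function has trace $\mathrm{Tr}R$. Therefore

$$
G=1+\mathrm{Tr}R+\tfrac13\mathcal B(d_0,\dot d_0)+O(\delta^4),\qquad\dot d_0=\partial_qd_q|_{q=0}.
$$

The part of $R-S$ even in $a$ is proportional to $\sin^2\pi a\cos2\pi a$, which integrates to zero in (8). In $\mathcal B$, the terms with exactly one variable in $(-1,1)$ are odd in $a$, and those with both variables there are $O(\delta^4)$. The rest contributes to $Z_0$ the amount

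$$
-\frac1{3\pi^2}\,I(d_0,\dot d_0),\qquad
I(g,g')=\iint_{|k|,|k'|>1}\frac{\mathrm{sgn}(k-k')\,g(k)g'(k')}{\sqrt{(k^2-1)(k'^2-1)}}\,dk\,dk' .
$$

By (30), it suffices to evaluate $I$ on $e^{-isk}$ and $e^{-is'k}$ for small $s,s'$. Use

$$
\mathrm{sgn}(k-k')=\mathrm{sgn}\,k-\mathrm{sgn}\,k'+\mathrm{sgn}(k-k')\,\mathrm{sgn}\,k\,\mathrm{sgn}\,k' .
$$

On $|k|>1$, the Fourier transform of $\mathrm{sgn}\,k/\sqrt{k^2-1}$ is $-i\pi\,\mathrm{sgn}(s)J_0(s)$. That of $1/\sqrt{k^2-1}$ is $-2(\gamma+\ln|s/2|)+O(s^2\ln|s|)$, with $\gamma$ Euler's constant. These evaluate the first two terms.

In the third term, insert $\mathrm{sgn}(k-k')=(i/\pi)\,\mathrm{PV}\!\int e^{-i\xi(k-k')}d\xi/\xi$. It becomes $-2\pi i\,\mathrm{sgn}(s+s')\ln|s'/s|+O(|s|+|s'|)$. To leading order the three terms sum to

$$
2\pi i\,(\mathrm{sgn}\,s-\mathrm{sgn}\,s')\Big[\gamma+\ln\frac{\max(|s|,|s'|)}2\Big].
$$

Up to a multiple of $d_0$, which does not contribute, $\dot d_0=-\langle\int_0^Y(Y-s)e^{-isk}ds\rangle$. Now let $D=|Y-Y'|$, where $Y-Y'$ has variance $\pi^2\Lambda$. The $x$ integration gives

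$$
\begin{aligned}
V_2&=\frac4{3\pi^2}\Big\langle\iint_{s,s'>0,\ s+s'<D}(D-s-s')^2\Big[\gamma+\ln\frac{\max(s,s')}2\Big]ds\,ds'\Big\rangle\\
&=\frac1{9\pi^2}\Big\langle D^4\Big(\ln D+\gamma-\frac{25}{12}\Big)\Big\rangle
=\frac{\pi^2\Lambda^2}6\Big(\ln\frac{\pi^2\Lambda}2+\gamma-\frac32\Big).
\end{aligned}
$$

Adding (32) and differentiating,

$$
f=1-\frac{\pi^2\Lambda}6\Big(3-\gamma-\ln\frac{\pi^2\Lambda}2\Big)+O(\Lambda^{3/2-\eta}). \tag{34}
$$

The linear term of (33) and the coefficient of $\Lambda\ln\Lambda$ in (34) agree with [3]. The latter is an independent check on the $\mathcal B$ term of the kernel. The next terms differ. The preprint version of [3] has $1-\gamma-\ln(\pi^2\Lambda/4)$ in the bracket of (34), and its $\Lambda^{3/2}$ coefficient exceeds that of (33) by a factor $2\sqrt2$. Its two-level approximation omits the diagonal elements of the perturbation, which matter at these orders. Through (29), our expansions also reproduce the known $\bar x^2\ln|\bar x|$ and $|\bar x|^3$ forms of the singularity in the velocity autocorrelation [12].

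## 5. Conclusions

Equations (27) and (28) give each diagonal and off-diagonal term of the RMT fidelity amplitude, with no fitted constants and no assumed form for the time dependence. They include the full transition of $f$ asked for in [3]. For the unitary ensemble, the overlaps follow by combining the identity (5) with level statistics that were already understood [10]. For the orthogonal ensemble the level statistics are new as well, and they also determine the level shift distribution and the velocity autocorrelation function.

These results concern random matrices. Applying them to a given chaotic system rests on the usual RMT conjecture, with $\Lambda$ fixed semiclassically as in [3]. We have not evaluated the determinants numerically or extracted their large-$\Lambda$ asymptotics. The corrections to the expected behavior $f\sim1/(\pi^2\Lambda)$ [3,5] would be a natural next application.

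## Appendix. The Gaussian ensembles

Let $H(\Lambda)$ be the stationary Gaussian orthogonal or unitary process $dH=dB-(\pi^2/2N)H\,d\Lambda$, whose off-diagonal increments have variance $d\Lambda$. The mean spacing at the band center is one. Define $A_r$ by (4), with $n$ uniform in $|n-N/2|\le\sqrt N$.

The gradient now commutes with the semigroup up to a factor $e^{-\pi^2\Lambda/2N}$. Equation (5) holds with this extra factor, and $A_r$ remains bounded and analytic. It suffices to prove that $y_r$ has the same limiting law as on the circle. Vitali's theorem then gives (27) for $\tau\ne0$, and tightness of $y_r$ extends it to $\tau=0$.

We use two static facts, valid near the band center and on the circle.

(i) The unfolded correlation functions of each fixed order are bounded uniformly in $N$, and the two-point function is $O(|x-x'|)$. Any fixed number of consecutive spacings after level $n$ have the same limiting joint law in the two models [18,25].

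(ii) For fixed large $b$ and $b/2\le\mathrm{Im}\,z\le2b$, the sum $\sum_m(z-x_m)^{-1}$ differs from its semicircle or uniform value by $O(1/b)$ in root mean square. For Gaussian matrices this is the optimal local law [26], which also places the selected levels in $|x|\le2\sqrt N$ with overwhelming probability. On the circle it follows by Fourier expansion from $\mathbb E|\mathrm{Tr}\,U^t|^2\le2|t|$.

Split the repulsion as

$$
\frac1s=g(s)+\mathrm{Re}\frac1{s+ib},\qquad g(s)=\frac{b^2}{s(s^2+b^2)} .
$$

In either model the drift of level $n$ is $\sum_{m\ne n}g(x_n-x_m)+\mathcal F(x_n)$, where on the circle $m$ runs over all integers. Up to $o(1)$, $\mathcal F(x)$ is the real part of the deviation in (ii) at $z=x+ib$. On each unit interval, bound it by the mean of its modulus over a disc. The Cauchy–Schwarz inequality and (i) then give $\mathbb E|\mathcal F(x_n)|\le C/b+o(1)$.

Take the block of $p$ levels following level $n$ in each model. By (i), the initial blocks can be coupled so that, after a translation, their differences tend to zero in probability. Drive corresponding levels $\tilde x_m$ and $x_m$ with the same Brownian motion, as in [27], and put $\Delta_m=\tilde x_m-x_m$. A pair inside the block contributes to $\partial_\Lambda\sum|\Delta_m|$ the amount

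$$
(\mathrm{sgn}\,\Delta_m-\mathrm{sgn}\,\Delta_l)\,[g(\tilde x_m-\tilde x_l)-g(x_m-x_l)]\le0,
$$

because $g$ decreases on each half-line. By stationarity, the growth of $p^{-1}\sum|\Delta_m|$ is bounded by a nonnegative variable whose mean is at most the sum, over the two models, of

$$
\Lambda\,\mathbb E\Big[|\mathcal F(x_n)|+\sum_{m\ne n}\min\Big(1,\frac{|m-n|}p\Big)|g(x_n-x_m)|\Big]+o(1).
$$

By (i), separations below $s_0$ contribute $O(s_0)$ to the mean of the last sum, and separations above $L$ contribute $O(b^2/L^2)$. The others contribute $O(L^2/(s_0p))$. This mean therefore tends to zero as $p\to\infty$, uniformly for large $N$.

Let $N\to\infty$, then $p\to\infty$, and then $b\to\infty$. For a uniformly chosen label $m$ in the block, $\Delta_{m+r}(\Lambda)-\Delta_m(0)$ tends to zero in probability. The two limiting laws of $y_r$ thus coincide.
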